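\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short proof of the edge-isoperimetric inequality\\ for antipodal subsets of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis and Leader proved that, among antipodal subsets of the discrete cube of a given size, the union of an initial segment of the binary order and its antipode has the smallest edge boundary. We give a short, self-contained proof for all sizes. The intersection and the union of the two sections of an antipodal set are again antipodal, so the theorem can serve as its own induction hypothesis. The numerical estimate needed for the induction follows term by term from the triangle inequality.
\end{abstract}

\section{Introduction}

Let $Q_n$ be the graph on $\{0,1\}^n$ in which two vertices are adjacent if they differ in exactly one coordinate, called the \emph{direction} of the edge. For $A\subseteq Q_n$, let $\partial A$ be the set of edges with exactly one end in $A$. The \emph{antipode} $\overline v$ of a vertex $v$ is obtained by changing every coordinate. Put $\overline A=\{\overline v:v\in A\}$, and call $A$ \emph{antipodal} if $A=\overline A$. For $n\ge1$, antipodal sets have even size.

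Identify $v\in Q_n$ with the integer $\sum_i v_i2^{i-1}$, and let $I_k=\{0,1,\dots,k-1\}$ be the initial segment of the binary order of size $k$. For $0\le k\le 2^{n-1}$ put
\[
E_{n,k}=I_k\cup\overline{I_k}\subseteq Q_n .
\]

\begin{theorem}[{Ellis and Leader \cite[Theorem 2]{EL}}]
If $n\ge1$ and $A\subseteq Q_n$ is antipodal with $|A|=2k$, then $|\partial A|\ge|\partial E_{n,k}|$.
\end{theorem}

\paragraph{Previous work.}
Without the antipodality condition, initial segments minimise the edge boundary. This is due to Harper \cite{Harper}, Lindsey \cite{Lindsey}, Bernstein \cite{Bernstein} and Hart \cite{Hart}. The antipodal problem is equivalent to the edge-isoperimetric problem for the folded cube, a solution of which was stated earlier by Rajasingh and Arockiaraj \cite{RA}. I have not seen the full text of \cite{RA}. The simplest proof I know of is that of \cite{EL}, which is also the source used in the recent application \cite{Fu}.

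The sections of an antipodal set need not be antipodal, so Ellis and Leader carry out their induction on an auxiliary inequality for arbitrary sets. They use Hart's inequality
\[
F(x+y)\ge F(x)+F(y)+\min(x,y),
\]
where $F(k)$ is the number of edges inside $I_k$. They also use a refinement of it, a lemma on balanced coordinates, an inequality for intersections of two sets and their antipodes, and a complemented form of the auxiliary inequality for large sets.

\paragraph{What is new.}
The contribution of this note is the proof, which uses none of these results, nor the isoperimetric theorem for the ordinary cube. There are two simplifications.
\begin{enumerate}
\item The induction stays within antipodal sets. We replace the two sections $B,\overline B$ by $B\cap\overline B$ and $B\cup\overline B$. This is the standard compression, or uncrossing, operation; the point is that it restores antipodality. It removes the auxiliary inequality and the intersection lemma.
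\item The two-line inequality (\ref{eq:term}) below replaces Hart's inequality and its refinement. We need only add up instances of it. There is no second induction, no complementation, and no distinction between sets smaller and larger than half the cube.
\end{enumerate}
As in \cite{EL}, we split along a coordinate for which the two resulting sizes are not too far apart. Our expression for the extremal boundary is a variant of the known expression for $|\partial I_k|$ through the Takagi function; see \cite{Lev}.

\section{The proof}

For integers $r$ and $j\ge0$, let $\|r\|_j$ be the distance from $r$ to the nearest multiple of $2^j$. In particular $\|r\|_0=0$. Define
\[
G_n(k)=\sum_{j=0}^{n-2}\|k\|_j+2\|k\|_{n-1}.
\]
Counting one direction at a time gives
\begin{equation}\label{eq:extremal}
|\partial E_{n,k}|=2G_n(k).
\end{equation}
Indeed, for $1\le j<n$, cut $Q_n$ into blocks of $2^j$ consecutive integers. The edges in direction $j$ match the two halves of each block. The set $I_k$ fills some blocks and takes the first $r=k\bmod 2^j$ elements of the next, so it has $\min(r,2^j-r)=\|k\|_j$ boundary edges in this direction. So does $\overline{I_k}$, in the opposite half of the cube. In direction $n$, the two sections of $E_{n,k}$ are the first $k$ and the last $k$ vertices of $Q_{n-1}$, and their symmetric difference has size $2\min(k,2^{n-1}-k)=2\|k\|_{n-1}$. This proves (\ref{eq:extremal}).

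\begin{lemma}
If $n\ge3$ and $x,y$ are integers with $|x-y|\le2^{n-3}$, then
\[
G_{n-1}(x)+G_{n-1}(y)+|x-y|\ge G_n(x+y).
\]
\end{lemma}

\begin{proof}
Write $a_j=\|x+y\|_j$ and $b_j=\|x-y\|_j$. For all integers $x,y$ and all $j\ge0$,
\begin{equation}\label{eq:term}
\|x\|_j+\|y\|_j\ \ge\ \min(a_j,b_j)+|a_{j+1}-b_{j+1}|.
\end{equation}
To see this, note that (\ref{eq:term}) is unchanged if we exchange $x$ and $y$ or change the sign of either. So we may assume that $x\equiv s$ and $y\equiv t\pmod{2^j}$, where $s=\|x\|_j\ge t=\|y\|_j$. Then $b_j\le s-t$. Also $x+y$ and $x-y$ differ by $2y\equiv2t\pmod{2^{j+1}}$, so $|a_{j+1}-b_{j+1}|\le2t$ by the triangle inequality. Adding the two bounds gives (\ref{eq:term}).

Now sum (\ref{eq:term}) over $j=0,\dots,n-2$, taking the last term twice. Since $a_0=b_0=0$ and $\min(a,b)+|a-b|=\max(a,b)$, we get
\begin{align*}
G_{n-1}(x)+G_{n-1}(y)
&\ge\sum_{j=0}^{n-2}\max(a_j,b_j)+\min(a_{n-2},b_{n-2})+2|a_{n-1}-b_{n-1}|\\
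&\ge\sum_{j=0}^{n-3}a_j+(a_{n-2}+b_{n-2})+2(a_{n-1}-b_{n-1})\\
&=G_n(x+y)+b_{n-2}-2b_{n-1}.
\end{align*}
Finally, $b_{n-2}=b_{n-1}=|x-y|$, because $|x-y|\le2^{n-3}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We use induction on $n$. For $n\le2$, an antipodal set is empty, the whole cube, or a diagonal of the square, and equality holds. Let $n\ge3$ and put $q=2^{n-3}$. By (\ref{eq:extremal}), we must show that $|\partial A|\ge2G_n(k)$.

Split $A$ along any coordinate. As $A$ is antipodal, its two sections have the form $B,\overline B\subseteq Q_{n-1}$, with $|B|=k$. The sets $B\cup\overline B$ and $B\cap\overline B$ are antipodal in $Q_{n-1}$; call their sizes $2x$ and $2y$. Then $x+y=k$, and $A$ has exactly $|B\mathbin{\triangle}\overline B|=2(x-y)$ boundary edges in the chosen direction.

If $x-y\le q$ for some coordinate, then for that coordinate
\begin{align*}
|\partial A|&=|\partial B|+|\partial\overline B|+2(x-y)\\
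&\ge|\partial(B\cup\overline B)|+|\partial(B\cap\overline B)|+2(x-y)\\
&\ge2G_{n-1}(x)+2G_{n-1}(y)+2(x-y)\ \ge\ 2G_n(k).
\end{align*}
The first inequality is the usual submodularity of the boundary: edges between $B\setminus\overline B$ and $\overline B\setminus B$ are counted only on its left side, and every other edge is counted equally on both sides. The other two inequalities are the induction hypothesis and the Lemma.

Otherwise every direction contains at least $2(q+1)$ boundary edges, and a crude estimate suffices. Since $\|k\|_j\le2^{j-1}$,
\[
G_n(k)\le2^{n-2}+2^{n-1}=6q\le n(q+1)\le\tfrac12|\partial A|.
\]
Here $6q\le n(q+1)$ is clear for $n\ge6$, and for $n=3,4,5$ it reads $6\le6$, $12\le12$, $24\le25$.
\end{proof}

\section{Remarks}

The proof is complete. We note that the two main tools of \cite{EL} now come out as consequences.

\paragraph{The auxiliary inequality.}
Let $e(B)$ be the number of edges inside $B$. For every $B\subseteq Q_n$ with $|B|=k$,
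\[
2e(B)+|B\cap\overline B|\le2F(k)+\max(0,2k-2^n).
\]
This is \cite[Theorem 3]{EL} together with its complemented form. The left side counts the edges inside the antipodal subset of $Q_{n+1}$ with sections $B$ and $\overline B$, and the right side counts those inside $E_{n+1,k}$. As $Q_{n+1}$ is regular, the inequality follows from the Theorem.

\paragraph{Hart's inequality.}
The block count above gives $nk-2F(k)=|\partial I_k|=\sum_{j=0}^n\|k\|_j$ in $Q_n$. Summing (\ref{eq:term}) over $j=0,\dots,n-1$, with no term repeated, gives
\[
\sum_{j=0}^{n-1}\bigl(\|x\|_j+\|y\|_j\bigr)+|x-y|\ge\sum_{j=0}^{n}\|x+y\|_j .
\]
For $0\le x,y\le2^{n-1}$ this rearranges to $F(x+y)\ge F(x)+F(y)+\min(x,y)$. See \cite{Allaart} for an inductive proof of that inequality and for related inequalities for the Takagi function.

\end{document}
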